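\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title{\bf Lattice gases in a fluctuating field:\\
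Hydrodynamic limit and pathwise viscosity solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Hamilton--Jacobi equations and scalar conservation laws with Brownian flux from lattice gases with local interactions. The particles move on a ring of $N$ sites. Their jump rates depend on a common Markovian field with correlation time $\tau_N=o(N)$, and the mean flux is zero. We prove that the rescaled height function converges to the pathwise viscosity solution of Lions and Souganidis whenever $\tau_N\to\infty$, however slowly. The density converges to the corresponding pathwise entropy solution. The result is global in time and allows shocks, nonconvex fluxes, and several noises. The condition $\tau_N\to\infty$ is also necessary. The proof combines a superexponential estimate in equilibrium with comparison along the stochastic characteristics.
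\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the microscopic origin of the stochastic Hamilton--Jacobi equation
\begin{equation}\label{HJ}
du+\sum_{\si\in\Sigma} j_\si(\pa_x u)\circ dW^\si_t=0,\qquad (t,x)\in[0,T]\times\R,
\end{equation}
and of the conservation law satisfied by $\rho=\pa_xu$,
\begin{equation}\label{CL}
d\rho+\sum_{\si\in\Sigma}\pa_x j_\si(\rho)\circ dW^\si_t=0 .
\end{equation}
Here $\Sigma$ is a finite set, the fluxes $j_\si$ are smooth, and $W$ is a Brownian motion in $\R^\Sigma$. Lions \& Souganidis \cite{LS1,LS2} introduced pathwise viscosity solutions for \eqref{HJ}. Pathwise entropy solutions of \eqref{CL} are due to Lions, Perthame, \& Souganidis \cite{LPS}; see Gess \& Souganidis \cite{GS} for several fluxes. Even with one noise these equations are not time changes of deterministic ones, because the formation of shocks cannot be undone when $W$ turns back.

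Limits of particle systems are among the stated motivations of this theory (see \cite{LPS} and Souganidis \cite{Sou}). When $dW_t$ is replaced by $dt$, the derivation from a lattice gas is classical. We refer to Rost \cite{Rost}, Rezakhanlou \cite{Rez}, Sepp\"al\"ainen \cite{Sep}, and Bahadoran, Guiol, Ravishankar, \& Saada \cite{BGRS}. For Brownian $W$, the derivations we know of start from mean field models. The system described in \cite{LPS} has a velocity that depends nonlocally on the empirical measure, and Geiss \& Gess \cite{GG} recently studied the passage from nonlocal to local stochastic conservation laws. Kolli \& Sarantsev \cite{KS} and Shkolnikov \& Yeung \cite{SY} treated rank-based diffusions with common noise. The latter work is the closest to ours. It obtains a pathwise entropy solution, which in that model is a distribution function and solves an equation with a nondegenerate second order term. There are also convergent numerical schemes, due to Gess, Perthame, \& Souganidis \cite{GPS}, Hoel, Karlsen, Risebro, \& Storr{\o}sten \cite{HKRS}, and Seeger \cite{See}. To our knowledge, it has remained open under which conditions a lattice gas has \eqref{HJ} or \eqref{CL} as its hydrodynamic limit.

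We answer this question for one-dimensional attractive nearest neighbor systems with product equilibria, driven by a Markovian field. The simplest example is the totally asymmetric exclusion process on $N$ sites in which all particles reverse their direction together, at rate $1/\tau_N$, with $\tau_N=o(N)$. We rescale space by $N$ and time by $N^2/\tau_N$. Theorems \ref{thm-main} and \ref{thm-sharp} then say that
\begin{equation}\label{Burgers}
d\rho+\pa_x\big(\rho(1-\rho)\big)\circ dW_t=0
\end{equation}
\emph{is the hydrodynamic equation, in the pathwise entropy sense, if and only if $\tau_N\to\infty$.} The same holds for the whole class of models, which includes nonconvex fluxes and several noises.

The deterministic theory and a diagonal argument give \eqref{Burgers} only when $\tau_N/N\to0$ at some unspecified, sufficiently slow rate. Two obstacles stand between that statement and ours.

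(i) The signal that drives the particles has total variation of order $N/\tau_N$. The error made in replacing the microscopic current by the flux is multiplied by this factor, which may be almost as large as $N$.

(ii) When $\tau_N$ grows slowly, the time scale is almost diffusive while the asymmetry is of order one. The system is then of non-gradient type in the sense of \cite[Chapter 7]{KL}. Moreover, the usual relative entropy estimate carries a Gronwall factor that is exponential in the total variation.

Our strategy is to use dynamical estimates only in equilibrium, and to reach other states by monotonicity. We work in windows of length $L\approx N^{2/3}\log N$. In such a window the curvature of a smooth profile dominates the thermal fluctuations, yet the profile costs an entropy of order only $(\log N)^3$. We show that the stationary height function is transported along the characteristics, up to an event that is superexponentially unlikely at this speed. The key point is to include the field in the Dirichlet form, so that its mixing controls the quadratic part of the current. The order of height functions then gives a \emph{partial comparison principle}, between the particle system and classical solutions of \eqref{HJ}. Finally, a doubling of variables yields the comparison with arbitrary viscosity solutions.

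Several ingredients are borrowed. Test functions built from the characteristics, and the doubled equation, are due to Lions \& Souganidis \cite{LS1,LS2}. A partial comparison principle as a first step toward the full one appears, for rough PDEs, in Buckdahn, Keller, Ma, \& Zhang \cite{BKMZ}. That monotonicity and consistency imply convergence is the principle of Barles \& Souganidis \cite{BS}; see Rezakhanlou \cite{Rez2} for monotone growth models. Superexponential Boltzmann--Gibbs principles come from the theory of moderate deviations, as in Gao \& Quastel \cite{GQ} and Zhao \cite{Zhao}. The averaging of one factor of a quadratic term in Lemma \ref{lem-dec} is in the manner of Gon\c calves, Jara, \& Simon \cite{GJS}.

Section \ref{sect-pre} collects what we need about \eqref{HJ}, with proofs in the Appendix. Section \ref{sect-model} introduces the particle systems, and Section \ref{sect-eq} contains the equilibrium estimates. We prove the hydrodynamic limit in Section \ref{sect-limit} and its failure for bounded $\tau_N$ in Section \ref{sect-sharp}. Section \ref{sect-end} lists what is left open.

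\section{Preliminary results from pathwise viscosity theory}\label{sect-pre}

Fix $T>0$, an integer $\kappa\ge1$, and a smooth function $j=(j_\si)_{\si\in\Sigma}:\R\to\R^\Sigma$ with compact support. For $\bar\rho\in(0,\kappa)$, let $\cU_{\bar\rho}$ be the set of Lipschitz functions $u:\R\to\R$ such that
\[
0\le u'\le\kappa,\qquad u(x+1)=u(x)+\bar\rho .
\]
We give $\cU:=\bigcup_{\bar\rho}\cU_{\bar\rho}$ the topology of uniform convergence on $[0,1]$. Let $C_0$ be the space of continuous paths $w:[0,T]\to\R^\Sigma$ with $w_0=0$.

\subsection{Pathwise solutions}

If $u_0\in\cU_{\bar\rho}$ and $w\in C_0$ is piecewise linear, then
\begin{equation}\label{HJw}
\pa_tu+j(\pa_xu)\cdot\dot w_t=0,\qquad u(0,\cdot)=u_0,
\end{equation}
has a unique Lipschitz viscosity solution $S(u_0,w)$, and this solution stays in $\cU_{\bar\rho}$. The comparison principle holds for Lipschitz sub- and supersolutions. These facts are classical on each interval where $w$ is affine (see \cite{CIL} and its references). The next result is the extension theorem of \cite{LS1,LS2} in our periodic setting.

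\begin{prop}\label{prop-ext}
The map $S$ has a unique continuous extension from $\cU\times C_0$ to $C([0,T]\times[0,1])$.
\end{prop}

\begin{defn}
We call $u=S(u_0,W)$ the \emph{pathwise viscosity solution} of \eqref{HJ}, and $\rho=\pa_xu$ the \emph{pathwise entropy solution} of \eqref{CL}.
\end{defn}

For piecewise linear paths, $\pa_xS(u_0,w)$ is the Kruzhkov solution. Thus $\rho$ is the limit of Kruzhkov solutions along approximations of $W$, as in the constructions of \cite{LPS,GS}.

\subsection{Classical solutions along the characteristics}

For $\delta\in(0,\kappa/2)$, put
\[
I:=[\delta,\kappa-\delta],\qquad e^*(x):=\max_{p\in I}\,[px-e(p)]\quad\mbox{for } e\in C^2(I).
\]
If $e''\ge\lambda>0$, then $e^*$ is convex and $C^1$. Its derivative is the maximizer, and is Lipschitz with constant $1/\lambda$.

Let $u\in\cU_{\bar\rho}$ with $\bar\rho\in I$. Splitting $|x-y|$ into its integer and fractional parts, we find $u(x)-u(y)\le\max_{p\in I}p(x-y)+\delta$. Hence
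\begin{equation}\label{initial}
u(x)-u(y)\le(2\delta p^2)^*(x-y)+(1+2\kappa^2)\delta,\qquad x,y\in\R .
\end{equation}

Given $\lambda>0$ and $w\in\R^\Sigma$ with $|w|\,\|j''\|_\infty\le\lambda$, define
\begin{equation}\label{Psi}
\Psi_w:=\big(\lambda p^2+j(p)\cdot w\big)^*,\qquad \Omega:=(2\lambda p^2)^* .
\end{equation}

\begin{lem}\label{lem-char}
(i) For $x_0\in\R$, put $p:=\Psi_0'(x_0)$ and
\[
\xi:=x_0+j'(p)\cdot w,\qquad P(x):=\Psi_0(x_0)+p(x-x_0)-j(p)\cdot w .
\]
Then $0\le\Psi_w(x)-P(x)\le(x-\xi)^2/(2\lambda)$ for all $x$. The map $x_0\mapsto\xi$ is onto $\R$ and has Lipschitz constant at most $2$.

(ii) Let $w_t$ be piecewise linear, with $|w_t|\,\|j''\|_\infty\le\lambda$. For every $z\in\R$, the functions $\Psi_{w_t}(x-z)$ and $-\Psi_{-w_t}(z-x)$ are Lipschitz. They are classical solutions of the PDE in \eqref{HJw} on each interval where $w_t$ is affine.

(iii) For all $x,y\in\R$,
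\[
\min_{z\in\R}\big[\Psi_w(x-z)+\Psi_{-w}(z-y)\big]=\Omega(x-y).
\]
\end{lem}

\section{Lattice gases, height functions, and the common field}\label{sect-model}

A configuration is a map $\eta:\Z/N\Z\to\{0,\dots,\kappa\}$. When the field is in the state $\si\in\Sigma$, a particle jumps from $x$ to $x+1$ at rate $r_\si(\eta(x),\eta(x+1))$, and from $x+1$ to $x$ at rate $l_\si(\eta(x+1),\eta(x))$. We denote this generator by $\cL_\si$, whatever the size of the ring.

\begin{assum}\label{assum-rates}
(i) The rates $r_\si(n,n')$ and $l_\si(n,n')$ vanish if $n=0$ or $n'=\kappa$. They are nondecreasing in $n$ and nonincreasing in $n'$.

(ii) $r_\si(1,\kappa-1)+l_\si(1,\kappa-1)>0$ for every $\si$.

(iii) There is a strictly positive probability $\pi$ on $\{0,\dots,\kappa\}$ whose product measure is invariant for every $\cL_\si$, on every ring.
\end{assum}

For $\rho\in(0,\kappa)$, let $\pi_\rho(n)\propto\pi(n)\zeta^n$ be the tilted law with mean $\rho$. Its product measure $\nu_\rho$, with expectation $E_\rho$, is invariant as well. The current and the flux are
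\[
J_\si(n,n'):=r_\si(n,n')-l_\si(n',n),\qquad j_\si(\rho):=E_\rho\big[J_\si(\eta(0),\eta(1))\big].
\]
Using $\zeta$ as a coordinate near $\rho=0$ and $1/\zeta$ near $\rho=\kappa$, we see that $j$ is smooth on $[0,\kappa]$. We extend it to $\R$ as in Section \ref{sect-pre}.

The field $(\si_t)$ is a Markov chain with generator $\tau^{-1}Q$. Here $\tau=\tau_N>0$, and $Q$ is a fixed irreducible generator on $\Sigma$ with invariant law $\mu$. Thus $(\si_t,\eta_t)$ has generator $\cL:=\tau^{-1}Q+\cL_\si$.

\begin{assum}\label{assum-center}
$\sum_\si\mu(\si)j_\si(\rho)=0$ for all $\rho\in[0,\kappa]$.
\end{assum}

Both assumptions are in force from now on.

\begin{eg}
(i) Let $\kappa=1$, $\Sigma=\{+,-\}$, $r_+=l_-=n(1-n')$, and $r_-=l_+=0$. Let $Q$ change the sign at rate one. This is the model leading to \eqref{Burgers}, with a standard Brownian motion.

(ii) Further examples are the misanthrope processes of Cocozza-Thivent \cite{Coc}. Let $\kappa=2$, $0<\vartheta\le\alpha\le1-\vartheta$, and
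\[
c_\alpha(1,0)=\alpha,\quad c_\alpha(2,1)=1-\alpha,\quad c_\alpha(2,0)=1,\quad c_\alpha(1,1)=\vartheta .
\]
Used in either direction, these rates satisfy Assumption \ref{assum-rates} with $\pi(0)\pi(2)=\vartheta\pi(1)^2$. As $\vartheta\to0$, the flux tends to $\alpha\rho(1-\rho)$ on $[0,1]$ and to $(1-\alpha)(\rho-1)(2-\rho)$ on $[1,2]$. Take $\vartheta$ small, and let the field choose uniformly a direction and one of two values of $\alpha$. Then \eqref{CL} contains two linearly independent fluxes, neither of which is convex or concave.
\end{eg}

The \emph{height function} $h(t,\cdot):\Z\to\Z$ satisfies $h(t,x)-h(t,x-1)=\eta_t(x)$. It decreases by one at $x$ when a particle jumps from $x$ to $x+1$, and increases by one at the opposite jump. We interpolate it linearly in $x$. With $(e_\si)$ the canonical basis of $\R^\Sigma$, set
\begin{equation}\label{scaling}
A_t:=\int_0^t(e_{\si_s}-\mu)\,ds,\quad W^N_t:=\frac{A_{tN^2/\tau}}{N},\quad u^N(t,x):=\frac{h(tN^2/\tau,Nx)}{N}.
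\end{equation}
By Assumption \ref{assum-center}, $\int_0^tj_{\si_s}(p)\,ds=j(p)\cdot A_t$ for $p\in[0,\kappa]$, and likewise for $j'$. Solving the Poisson equation for $Q$ writes $A_t$ as a martingale with bracket at most $C\tau t$, plus a term bounded by $C\tau$. Since also $|A_t|\le Ct$, we have, from any initial state,
\begin{equation}\label{Abound}
\E\sup_{s\le t}|A_s|^2\le C\tau t,\qquad t\ge0 .
\end{equation}
If $\tau=o(N)$, the functional central limit theorem for finite Markov chains shows that $W^N$ converges in law to a Brownian motion $W$, whose covariance depends only on $Q$.

We construct the dynamics from two Poisson processes of unit intensity on $(0,\infty)^2$ at each site, called its \emph{clocks}. The clocks are independent of each other, of the field, and of the initial state. At a point $(t,U)$ of the first clock at $x$, the height $h(x)$ decreases by one if $U\le r_{\si_t}(\eta(x),\eta(x+1))$. At a point of the second clock, it increases by one if $U\le l_{\si_t}(\eta(x+1),\eta(x))$.

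\begin{lem}\label{lem-order}
Let two height functions $h$ and $h'$ use the same field, and the same clocks at the interior sites of an interval of $\Z$. Suppose that $h\le h'$ on the interval at time $s$, and at its two endpoints throughout $[s,t]$. Then $h\le h'$ on the interval throughout $[s,t]$.
\end{lem}

\begin{proof}
The order can first fail only at an interior site where $h(x)=h'(x)$ just before the jump. At such a site $\eta(x)\ge\eta'(x)$ and $\eta(x+1)\le\eta'(x+1)$. By Assumption \ref{assum-rates} (i), $h(x)$ decreases whenever $h'(x)$ does, and $h'(x)$ increases whenever $h(x)$ does.
\end{proof}

On any ring, write $\la\cdot\ra$ for the expectation under $\mu\otimes\nu_\rho$. For $f=f(\si,\eta)$, let $\cD(f):=-\la f\cL f\ra$, and let $\cV(f):=\la\Var(f\,|\,\eta)\ra$. Put $\cE:=\sum_x\cE_x$, where
\[
\cE_x(f):=\big\la\Var\big(f\,\big|\,\si,\ \eta(x)+\eta(x+1),\ (\eta(y))_{y\ne x,x+1}\big)\big\ra .
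\]
By invariance, $\cD(f)$ is half the expected sum of the squared increments of $f$, weighted by the rates. By Assumption \ref{assum-rates} (i) and (ii), each possible transfer of a particle across a bond, or else its reverse, has positive rate. Since $Q$ is irreducible, there is $c_1>0$, independent of $\tau$, of the ring, and of $\rho\in I$, such that
\begin{equation}\label{Dir}
\cD(f)\ge c_1\big(\tau^{-1}\cV(f)+\cE(f)\big).
\end{equation}

\section{Small perturbations of equilibrium}\label{sect-eq}

In this section and the next, $\tau\to\infty$ and $\tau\le N$. We use the scales
\begin{equation}\label{scales}
L:=\lfloor N^{2/3}\log N\rfloor,\quad a:=\frac LN,\quad m:=aL,\quad b:=a^2L,\quad t_*:=\frac{L^2}{\tau}.
\end{equation}
Over $L$ sites, a smooth density varies by about $a$, and its height deviates from a line by about $m$. The entropy cost of this deviation is of order $b=m^2/L\sim(\log N)^3$.

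Throughout this section the process lives on the ring $\Z/2L\Z$, and configurations are extended periodically. We call a sequence of events \emph{negligible} if, for every $\Lambda>0$, their probabilities are at most $e^{-\Lambda b}$ for large $N$. All bounds are uniform in $\rho\in I$. Since $b/\log N\to\infty$, factors polynomial in $N$ do not affect negligibility.

\subsection{Decomposition of the current}

Put $g_\si(n,n'):=J_\si(n,n')-j_\si(\rho)-j_\si'(\rho)(n'-\rho)$.

\begin{lem}\label{lem-dec}
For every $k\ge1$ we can write
\[
g_\si(\eta(0),\eta(1))=z_\si(\eta(0),\dots,\eta(k))+\frac1k\sum_{i=1}^kq_\si(\eta(0),\eta(i)),
\]
where $z_\si$ and $q_\si$ are bounded uniformly in $k$ and $\rho\in I$, and

(i) $E_\rho[z_\si\,|\,\eta(0)+\dots+\eta(k)]=0$;

(ii) $q_\si$ has zero $\pi_\rho$-mean in each variable when the other is fixed;

(iii) $\sum_\si\mu(\si)q_\si=0$.
\end{lem}

\begin{proof}
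In $L^2(\pi_\rho\otimes\pi_\rho)$, let $\cZ$ be the space of functions with zero conditional mean given $n+n'$. Let $\cQ$ be the space of functions satisfying (ii). A function orthogonal to both has the form $F(n+n')=v_1(n)+v_2(n')$. The second differences of $F$ then vanish, so $F$ is affine. Conversely, affine functions of $n+n'$ are orthogonal to both spaces. Therefore
\[
\cZ+\cQ=\{1,\,n+n'\}^\perp .
\]
The map $\rho'\mapsto E_{\rho'}[g_\si]$ and its derivative vanish at $\rho'=\rho$. Hence $g_\si\in\cZ+\cQ$.

Let $\Pi_\rho$ assign to an element of $\cZ+\cQ$ the $\cQ$-component of its decomposition of least Hilbert norm. This linear map is continuous in $\rho$, because $\cZ$, $\cQ$, and their sum vary continuously and have constant dimensions. In particular it is bounded on $I$.

By Assumption \ref{assum-center}, $\bar g:=\sum_\si\mu(\si)g_\si$ has zero mean under every $\nu_{\rho'}$. Comparing powers of $\zeta$ gives $\bar g\in\cZ$. Set $q_\si:=\Pi_\rho(g_\si-\bar g)$. Then (ii) and (iii) hold, and $g_\si-q_\si\in\cZ$. By exchangeability, $q_\si(\eta(0),\eta(1))-q_\si(\eta(0),\eta(i))$ has zero conditional mean given $\eta(0)+\dots+\eta(k)$. This proves (i).
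\end{proof}

Fix $\theta\in(0,1/4)$ and a smooth probability density $\chi_1$ supported in $[-1,1]$. Let $\chi(z):=(\theta L)^{-1}\chi_1(z/(\theta L))$. For $x\in\Z$ and $y\in\R$, put
\[
\psi_x(y):=\int\chi(z-y)(1-|z-x|)^+dz,\qquad\tilde\psi_x(y):=\int_x^{x+1}\chi(z-y)\,dz .
\]
Both vanish for $|x-y|>L/2$, and
\begin{equation}\label{weights}
0\le\psi_x\le C/L,\qquad|\psi_x-\tilde\psi_x|\le C/L^2 .
\end{equation}
Here and below, $C$ and $c$ may depend on the model, on $\delta$, and on $\theta$. Constants that also depend on $k$ are written $C_k$.

The error in linearizing the current is
\begin{equation}\label{R}
\begin{split}
R(\si,\eta,y):=\sum_{x\in\Z}\Big(&\psi_x(y)\big[J_\si(\eta(x),\eta(x+1))-j_\si(\rho)\big]\\
&-\tilde\psi_x(y)j'_\si(\rho)\big[\eta(x+1)-\rho\big]\Big).
\end{split}
\end{equation}
It is $2L$-periodic in $y$. By Lemma \ref{lem-dec}, $R=R_0+Z+L^{-1/2}X_\si$, where
\begin{align*}
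R_0&:=j'_\si(\rho)\sum_x(\psi_x-\tilde\psi_x)(y)\,[\eta(x+1)-\rho],\\
Z&:=\sum_x\psi_x(y)\,z_\si(\eta(x),\dots,\eta(x+k)),\\
X_\si&:=\frac{\sqrt L}k\sum_x\sum_{i=1}^k\psi_x(y)\,q_\si(\eta(x),\eta(x+i)).
\end{align*}
Each of $R_0$, $Z$, and $L^{-1/2}X_\si$ is bounded by $C$. The vector $X=(X_\si)_{\si\in\Sigma}$ depends only on $(\eta,y)$.

\subsection{A static estimate}

The next lemma replaces $|X|^2$ by the size $1/k$ of its mean, at a cost measured by $\cE$.

\begin{lem}\label{lem-static}
Fix $k$. There are sets $G_y$ of configurations, measurable and $2L$-periodic in $y$, whose complements are negligible under $\nu_\rho$ uniformly in $y$, such that for large $N$, all $y$, and all $f$,
\[
\big\la|X|^2{\bf 1}_{G_y}f^2\big\ra\le\frac Ck\la f^2\ra+N^{1/4}\cE(f).
\]
\end{lem}

\begin{proof}
Let $\ell:=\lfloor N^{1/10}\rfloor$. Cover the sites of $[y-L/2,\,y+L/2+k]$ by consecutive blocks $B$ of $\ell$ sites, starting from the leftmost site. The blocks are disjoint on the ring, and there are at most $2L/\ell$ of them. Let $X_B$ be the part of $X$ coming from those $x$ with $\{x,\dots,x+k\}\subset B$. Put $X^\circ:=\sum_BX_B$ and $X^\pa:=X-X^\circ$.

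Let $p_B$ be the empirical distribution of the occupation numbers in $B$. Let $\cF$ be generated by the $p_B$ and by the coordinates outside the blocks. Given $\cF$, the blocks are independent uniform rearrangements of their values.

{\it Step 1.} Both $X$ and $X^\pa$ are centered, and changing one coordinate changes them by at most $C/\sqrt L$. Moreover, $X^\pa$ depends on at most $CkL/\ell$ coordinates. By the bounded differences inequality,
\[
\nu_\rho(|X|>b)\le Ce^{-cb^2},\qquad\nu_\rho(|X^\pa|>k^{-1/2})\le Ce^{-c\ell/k^2}.
\]

{\it Step 2.} By conditional independence,
\begin{equation}\label{condvar}
E_\rho\big[|X^\circ|^2\,\big|\,\cF\big]\le\sum_BE_\rho\big[|X_B|^2\,\big|\,\cF\big]+\Big|\sum_BE_\rho[X_B\,|\,\cF]\Big|^2 .
\end{equation}
By Lemma \ref{lem-dec} (ii), the variables $q_\si(\eta(x),\eta(x+i))$ attached to different pairs of sites are orthogonal. Hence the first sum has mean at most $C/k$. Its terms are independent and lie in $[0,C\ell^2/L]$. By Hoeffding's inequality, it exceeds its mean by $1/k$ with probability at most $\exp(-cL/(k^2\ell^3))$.

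The $\si$-component of $E_\rho[X_B\,|\,\cF]$ equals $c_BU_B$, where $|c_B|\le C/\sqrt L$ and
\[
U_B:=\frac1{\ell-1}\sum_{x,x'\in B,\ x\ne x'}q_\si(\eta(x),\eta(x')).
\]
The $U_B$ are independent and centered. Adding the diagonal terms and using Lemma \ref{lem-dec} (ii) again, we get $|U_B|\le C(1+\ell|p_B-\pi_\rho|^2)$. Thus $E_\rho e^{c|U_B|}\le2$, by Hoeffding's inequality. Since $\sum_Bc_B^2\le C/\ell$, Bernstein's inequality for subexponential variables gives
\[
\nu_\rho\Big(\Big|\sum_Bc_BU_B\Big|>k^{-1/2}\Big)\le2\exp\Big(-c\min\big\{\ell/k,\sqrt{L/k}\big\}\Big).
\]
So the left side of \eqref{condvar} is at most $C/k$ outside a negligible event.

{\it Step 3.} With this constant $C$, let
\[
G_y:=\Big\{|X|\le b,\ \ |X^\pa|\le k^{-1/2},\ \ E_\rho\big[|X^\circ|^2\,\big|\,\cF\big]\le C/k\Big\},
\]
and put $U:=|X|^2{\bf 1}_{G_y}$. Then $U\le b^2$. The last condition defining $G_y$ is $\cF$-measurable, so $E_\rho[U\,|\,\cF]\le2(C+1)/k$ everywhere. Let $\hat f$ be the conditional expectation of $f$ given $\si$ and $\cF$. We obtain
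\[
\la Uf^2\ra\le2\la U\hat f^2\ra+2b^2\la(f-\hat f)^2\ra\le\frac Ck\la f^2\ra+2b^2\la(f-\hat f)^2\ra .
\]
The random walk on permutations of $\ell$ objects that performs each adjacent transposition at rate one has spectral gap at least $c\ell^{-2}$ (Diaconis \& Saloff-Coste \cite{DS}). The gap is preserved under products over the blocks. An exchange of $\eta(x)$ and $\eta(x+1)$ changes $f$ by at most $2\cE_x(f)^{1/2}$ in $L^2$. Hence $\la(f-\hat f)^2\ra\le C\ell^2\cE(f)$. The claim follows because $b^2\ell^2=o(N^{1/4})$.
\end{proof}

\subsection{A superexponential Boltzmann--Gibbs principle}

Start $(\si_t,\eta_t)$ from $\mu\otimes\nu_\rho$. Let $Y_0$ be independent and uniform on $[0,2L)$, and consider the characteristic
\[
Y_t:=Y_0+j'(\rho)\cdot A_t .
\]
Modulo $2L$ in the last variable, $(\si_t,\eta_t,Y_t)$ is a stationary Markov process with generator $\cL+j'_\si(\rho)\pa_y$.

\begin{prop}\label{prop-BG}
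For every $\theta$ and every $\e>0$, the following event is negligible:
\[
\Big\{\sup_{t\le t_*}\Big|\int_0^tR(\si_s,\eta_s,Y_s)\,ds\Big|>\e m\Big\}.
\]
\end{prop}

\begin{proof}
Fix $\Lambda>0$. The constants $\gamma>0$ and $k$ will be chosen at the end. Put
\[
V:=Z+L^{-1/2}X_\si{\bf 1}_{G_y},\qquad\beta:=\pm\gamma a .
\]

{\it Step 1.} We have $m/t_*=\tau/N$. By \eqref{weights} and Hoeffding's inequality, the stationary probability that $|R_0|>\e m/(3t_*)$ is at most $2\exp(-c\e^2\tau^2b)$. This is negligible, since $\tau\to\infty$. Call a time $s$ bad if this inequality holds at $s$, or if $\eta_s\notin G_{Y_s}$. By stationarity and Markov's inequality, the bad times in $[0,t_*]$ have measure at most one, outside a negligible event. Outside that event,
\begin{equation}\label{RV}
\int_0^{t_*}|R-V|\,ds\le\e m/3+C .
\end{equation}

{\it Step 2.} The operator $j'_\si(\rho)\pa_y$ is skew-adjoint, and $\cL+\beta V$ is bounded. Differentiating the $L^2$ norm along the Feynman--Kac semigroup therefore gives
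\begin{equation}\label{FK}
\log\E\exp\Big(\beta\int_0^tV\,ds\Big)\le t\,\sup_y\ \sup_{\la f^2\ra=1}\big[\beta\la Vf^2\ra-\cD(f)\big].
\end{equation}
Fix $y$ and $f$ with $\la f^2\ra=1$. Let $f_x$ be the conditional expectation of $f$ given $\si$, the number of particles in $\{x,\dots,x+k\}$, and all other coordinates. Nearest neighbor transfers connect all configurations in this set with a given number of particles. Thus
\[
\la(f-f_x)^2\ra\le C_k\sum_{i=0}^{k-1}\cE_{x+i}(f).
\]
By Lemma \ref{lem-dec} (i), we may replace $f^2$ by $f^2-f_x^2$ in the $x$-th term of $\la Zf^2\ra$. The Cauchy--Schwarz inequality and \eqref{weights} yield
\begin{equation}\label{Zest}
|\beta\la Zf^2\ra|\le C_k|\beta|L^{-1/2}\cE(f)^{1/2}\le\frac{c_1}2\cE(f)+C_k\frac{\beta^2}L .
\end{equation}
Next let $\bar f:=\sum_\si\mu(\si)f(\si,\cdot)$. The set $G_y$ does not depend on $\si$. By Lemma \ref{lem-dec} (iii), we may replace $f^2$ by $f^2-\bar f^2$ in the other term of $\la Vf^2\ra$. Hence
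\begin{equation}\label{Xest}
\begin{split}
\frac{|\beta|}{\sqrt L}\big|\la X_\si{\bf 1}_{G_y}f^2\ra\big|
&\le\frac{2|\beta|}{\sqrt L}\,\cV(f)^{1/2}\big\la|X|^2{\bf 1}_{G_y}f^2\big\ra^{1/2}\\
&\le\frac{c_1}\tau\cV(f)+\frac{\tau\beta^2}{c_1L}\Big(\frac Ck+N^{1/4}\cE(f)\Big),
\end{split}
\end{equation}
where we used Lemma \ref{lem-static}. Since $\tau\le N$, we have $\tau\beta^2/L\le\gamma^2a=o(N^{-1/4})$. So the coefficient of $\cE(f)$ in \eqref{Xest} is at most $c_1/2$ for large $N$. By \eqref{Dir}, \eqref{Zest}, and \eqref{Xest}, the right side of \eqref{FK} is at most
\[
t_*\frac{\beta^2}L\Big(C_k+\frac{C\tau}k\Big)=\gamma^2b\Big(\frac{C_k}\tau+\frac Ck\Big),\qquad t\le t_* .
\]

{\it Step 3.} Note that $|\beta|m=\gamma b$. We apply Markov's inequality with both signs of $\beta$ at all integer times:
\[
\PP\Big(\max_{t\in\Z\cap[0,t_*]}\Big|\int_0^tV\,ds\Big|>\frac{\e m}3\Big)
\le2(t_*+1)\exp\Big(-b\Big[\frac{\gamma\e}3-\frac{C_k\gamma^2}\tau-\frac{C\gamma^2}k\Big]\Big).
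\]
Choose $\gamma:=3(\Lambda+4)/\e$, then $k\ge C\gamma^2$, and then $N$ large. The bound is at most $e^{-(\Lambda+1)b}$. Since $V$ is bounded and $m\to\infty$, this and \eqref{RV} complete the proof.
\end{proof}

\subsection{Transport along the characteristics}

We center the height function by setting
\[
\bar h(t,x):=h(t,x)-\rho x+j(\rho)\cdot A_t .
\]

\begin{prop}\label{prop-transport}
Let $\eta_0$ have law $\nu_\rho$, and let $\si_0$ be any fixed state. For every $\e>0$, the following event is negligible:
\[
\Big\{\sup_{t\le t_*}\ \sup_{y\in\R}\big|\bar h\big(t,y+j'(\rho)\cdot A_t\big)-\bar h(0,y)\big|>\e m\Big\}.
\]
\end{prop}

\begin{proof}
Fix $\Lambda>0$. At the cost of a factor $1/\min\mu$, we may work with the stationary process.

{\it Step 1.} Let $F$ be the set of configurations for which $|\bar h(x)-\bar h(x')|>\e m/8$ for some $|x-x'|\le\theta L$. By Hoeffding's inequality,
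\[
\nu_\rho(F)\le CL^2\exp(-c_\kappa\e^2b/\theta)
\]
for large $N$, where $c_\kappa>0$ depends only on $\kappa$. If the process visits $F$ by time $t_*$, then either it is in $F$ at time $t_*$, or it makes a jump from a configuration in $F$. This has probability at most $(1+CLt_*)\nu_\rho(F)$. We fix $\theta$ so small that this is at most $e^{-(\Lambda+2)b}$ for large $N$.

{\it Step 2.} Let
\[
H_t:=\int\chi(z-Y_t)\bar h(t,z)\,dz=\sum_x\psi_x(Y_t)\bar h(t,x).
\]
We have $\dot Y_t=j'_{\si_t}(\rho)$, and $\pa_z\bar h=\eta(x+1)-\rho$ on $(x,x+1)$. An integration by parts and \eqref{R} give
\[
H_t-H_0=M_t-\int_0^tR(\si_s,\eta_s,Y_s)\,ds .
\]
Here $M$ is a compensated sum of jumps of size at most $C/L$, which occur at total rate at most $CL$. Thus $\exp(\beta M_t-C\beta^2t/L)$ is a supermartingale for $|\beta|\le1$. With $\beta=\pm\gamma a$ we obtain
\[
\PP\Big(\sup_{t\le t_*}|M_t|>\e m/8\Big)\le2\exp\big(-\gamma\e b/8+C\gamma^2b/\tau\big).
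\]
As $\gamma$ is arbitrary, this event is negligible.

{\it Step 3.} Let $\Theta(y):=\sup_{t\le t_*}|\bar h(t,y+j'(\rho)\cdot A_t)-\bar h(0,y)|$. Steps 1 and 2, and Proposition \ref{prop-BG} with $\e/8$, show that
\[
\PP\big(\Theta(Y_0)>\e m/2\big)\le e^{-(\Lambda+1)b}
\]
for large $N$. The function $\Theta$ is $2L$-periodic, $2\kappa$-Lipschitz, and independent of $Y_0$. If it exceeds $\e m$ somewhere, it exceeds $\e m/2$ on an interval of length one. Hence $\PP(\sup\Theta>\e m)\le2Le^{-(\Lambda+1)b}$.
\end{proof}

We can now afford a parabolic initial profile. Write $d(x):={\rm dist}(x,2L\Z)$.

\begin{cor}\label{cor-parabola}
Fix $K\in\R$ and $\e>0$. Let the variables $\eta_0(x)$, $-L<x\le L$, be independent with laws $\pi_{\rho+K(2x-1)/N}$. Let $h(0,0)=0$, and let $\si_0$ be any fixed state. There is $c'>0$ such that, for large $N$ and with probability at least $1-e^{-c'b}$,
\[
\Big|h(t,x)-\rho x+j(\rho)\cdot A_t-\frac KN\,d\big(x-j'(\rho)\cdot A_t\big)^2\Big|\le\e m
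\]
whenever $t\le t_*$, $|x|\le L$, and $|j'(\rho)\cdot A_t|\le L$.
\end{cor}

\begin{proof}
For integers $|y|\le2L$, the variable $\bar h(0,y)$ is a sum of at most $2L$ independent bounded terms. Its mean is $Kd(y)^2/N$. By Hoeffding's inequality and interpolation,
\[
\sup_{|y|\le2L}\big|\bar h(0,y)-Kd(y)^2/N\big|\le\e m/2
\]
outside an event of probability at most $CLe^{-c\e^2b}$.

Each marginal density differs from $\rho$ by at most $2|K|a$. So the density of the initial law with respect to $\nu_\rho$ has second moment at most
\[
(1+CK^2a^2)^{2L}\le e^{2CK^2b}.
\]
By the Cauchy--Schwarz inequality, events that are negligible in equilibrium remain negligible under this law. It remains to apply Proposition \ref{prop-transport} with $\e/2$.
\end{proof}

\section{The hydrodynamic limit: comparison principles}\label{sect-limit}

We return to the ring of $N$ sites and keep the microscopic units. Fix $\delta$ and $\e\in(0,1/7]$. We use the functions \eqref{Psi} with $\lambda:=\delta N$, and put
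\[
K:=2+\frac2\delta,\qquad c_0:=\frac1{4(1+\|j'\|_\infty)} .
\]
Divide time by the stopping times $s_0:=0$ and
\[
s_{i+1}:=(s_i+t_*)\wedge\inf\{t>s_i:|A_t-A_{s_i}|=c_0L\}.
\]
For large $N$, Lemma \ref{lem-char} applies to $w=A_t-A_{s_i}$ for all $t\in[s_i,s_{i+1}]$.

By \eqref{Abound}, there is $c_2\in(0,1)$, depending only on the model, such that $s_{i+1}-s_i\ge c_2t_*$ with conditional probability at least $1/2$ given the past. Let $n_*:=\lceil4T/(c_2a^2)\rceil$. With probability tending to one, at least a quarter of the first $n_*$ steps are this long. Since $t_*/a^2=N^2/\tau$ and $m/a^2=N$, we have
\begin{equation}\label{steps}
\PP\big(s_{n_*}\ge TN^2/\tau\big)\to1,\qquad n_*m\le5TN/c_2\quad\mbox{for large }N.
\end{equation}

\subsection{Partial comparison principle}

\begin{prop}\label{prop-partial}
There are events whose probability tends to one, uniformly in the initial state, on which the following holds. Let $i<n_*$ and $\alpha,z\in\R$, and put $w_t:=A_t-A_{s_i}$.

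(i) If $h(s_i,x)\le\alpha+\Psi_0(x-z)$ for all $x\in\R$, then
\[
h(t,x)\le\alpha+\Psi_{w_t}(x-z)+7\e m\quad\mbox{on }[s_i,s_{i+1}]\times\R .
\]

(ii) If $h(s_i,x)\ge\alpha-\Psi_0(z-x)$ for all $x\in\R$, then
\[
h(t,x)\ge\alpha-\Psi_{-w_t}(z-x)-7\e m\quad\mbox{on }[s_i,s_{i+1}]\times\R .
\]
\end{prop}

\begin{proof}
{\it Step 1.} We first define the events, on an enlarged probability space. Consider an index $i<n_*$, a site $x_0\in\Z/N\Z$, a density $\rho\in I\cap(\delta+N^{-1}\Z)$, and a sign. To these data we attach an auxiliary process $\tilde h$ on $\Z/2L\Z$. It starts at time $s_i$ from an independent configuration as in Corollary \ref{cor-parabola}, with the constant $\pm K$. It uses the field $\si_t$, and at each site $-L<x\le L$ it uses the clocks of the site $x_0+x$ of the original ring. These clocks are distinct, since $2L\le N$.

By the strong Markov property, Corollary \ref{cor-parabola} applies to each auxiliary process, with $A_t$ replaced by $w_t$. There are polynomially many such processes. Hence the conclusion of the corollary holds for all of them with probability tending to one. The rest of the argument is deterministic and takes place on this event.

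{\it Step 2.} We prove (i). Put
\[
\Phi(t,x):=\alpha+\Psi_{w_t}(x-z),\qquad D(t):=\sup_{x\in\Z}\,[h(t,x)-\Phi(t,x)].
\]
Then $D(s_i)\le0$. The function $D$ is right continuous, with finitely many jumps on $[s_i,s_{i+1}]$, each of size at most one. Suppose that $D\ge6\e m$ somewhere in this interval, and let $t_1$ be the first such time. For large $N$,
\begin{equation}\label{boot}
D(t)\le6\e m+1\le m,\qquad s_i\le t\le t_1 .
\end{equation}

Take any $x_0\in\Z$. Put $p:=\pa_x\Phi(s_i,x_0)\in I$ and
\[
\xi_t:=x_0+j'(p)\cdot w_t,\qquad P(t,x):=\Phi(s_i,x_0)+p(x-x_0)-j(p)\cdot w_t .
\]
Our choice of $c_0$ and Lemma \ref{lem-char} (i) give
\begin{equation}\label{tangent}
|\xi_t-x_0|\le\frac L4,\qquad0\le\Phi(t,x)-P(t,x)\le\frac{(x-\xi_t)^2}{2\delta N}.
\end{equation}
Let $\tilde h$ be the auxiliary process for $i$, $x_0$, the sign $+$, and a density $\rho$ with $|\rho-p|\le1/N$. Define
\[
h'(t,x):=\tilde h(t,x-x_0)+\lceil\Phi(s_i,x_0)+2\e m\rceil .
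\]
Replacing $\rho$ by $p$ changes the expression in Corollary \ref{cor-parabola} by a bounded amount, since $|w_t|\le c_0L$. Therefore, for large $N$,
\begin{equation}\label{barrier}
0\le h'(t,x)-P(t,x)-\frac KN\,d(x-\xi_t)^2\le4\e m
\end{equation}
whenever $t\in[s_i,s_{i+1}]$ and $|x-x_0|\le L$.

At time $s_i$ we have $d(x-\xi_{s_i})=|x-x_0|$ in this window. Thus $h\le\Phi\le h'$ there, by \eqref{tangent} and \eqref{barrier}. At the endpoints $x=x_0\pm L$ we have $d(x-\xi_t)\ge3L/4$ and $|x-\xi_t|\le5L/4$. It follows that
\[
h'(t,x)-\Phi(t,x)\ge\Big(\frac{9K}{16}-\frac{25}{32\delta}\Big)m\ge m .
\]
By \eqref{boot}, $h\le h'$ at the endpoints throughout $[s_i,t_1]$. Lemma \ref{lem-order} now gives $h(t_1,x)\le h'(t_1,x)$ for $|x-x_0|\le L$.

Given $x\in\Z$, Lemma \ref{lem-char} (i) allows us to choose $x_0\in\Z$ with $|\xi_{t_1}-x|\le1$. Then $x$ lies in the window around $x_0$, and \eqref{tangent} and \eqref{barrier} imply
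\[
h(t_1,x)\le P(t_1,x)+K/N+4\e m\le\Phi(t_1,x)+5\e m .
\]
So $D(t_1)\le5\e m$, a contradiction. We conclude that $D<6\e m$ on $[s_i,s_{i+1}]$. Passing from integer to real $x$ costs at most $\kappa\le\e m$. This proves (i).

{\it Step 3.} For (ii), take $\Phi(t,x):=\alpha-\Psi_{-w_t}(z-x)$, and define $p$, $\xi_t$, and $P$ by the same formulas. Lemma \ref{lem-char} (i), applied at $z-x_0$ with $-w_t$, gives \eqref{tangent} with $P-\Phi$ in place of $\Phi-P$. Use the auxiliary process with the sign $-$, shifted by $\lfloor\Phi(s_i,x_0)-2\e m\rfloor$, and let $D:=\sup_{x\in\Z}(\Phi-h)$. Step 2 then applies with all inequalities between heights reversed.
\end{proof}

\subsection{Full comparison and convergence}

\begin{thm}\label{thm-main}
Let Assumptions \ref{assum-rates} and \ref{assum-center} hold, and let $\tau_N\to\infty$ with $\tau_N\le N$.

(i) For every $\delta_0>0$,
\[
\sup_{t\le T,\ x\in\R}\big|u^N(t,x)-S\big(u^N(0,\cdot),W^N\big)(t,x)\big|\longrightarrow0
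\]
in probability, uniformly over all initial states whose mean density lies in $[\delta_0,\kappa-\delta_0]$.

(ii) Suppose also that $\tau_N=o(N)$, and that $u^N(0,\cdot)$ converges in probability, uniformly on $[0,1]$, to a deterministic $u_0\in\cU$. Then $(W^N,u^N)$ converges in law to $(W,u)$ in $C_0\times D([0,T];C[0,1])$, where $u=S(u_0,W)$ is the pathwise viscosity solution of \eqref{HJ}. Jointly with this convergence, for every continuous $1$-periodic function $\varphi$,
\[
\frac1N\sum_{x=1}^N\varphi(x/N)\,\eta_{tN^2/\tau_N}(x)\longrightarrow\int_0^1\varphi(x)\rho(t,x)\,dx
\]
as processes on $[0,T]$, where $\rho=\pa_xu$ is the pathwise entropy solution of \eqref{CL}.
\end{thm}

\begin{proof}
(i) Take $\delta<\delta_0$. Let $v$ be the viscosity solution of
\[
\pa_tv+j(\pa_xv)\cdot\dot A_t=0,\qquad v(0,\cdot)=h(0,\cdot).
\]
Under the scaling \eqref{scaling}, $v$ becomes $S(u^N(0,\cdot),W^N)$. Define
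\[
\Delta(t):=\sup_{x,y\in\R}\big[h(t,x)-v(t,y)-\Omega(x-y)\big].
\]
By \eqref{initial} and scaling, $\Delta(0)\le(1+2\kappa^2)\delta N$.

We work on the events of \eqref{steps} and Proposition \ref{prop-partial}. Let $i<n_*$, and suppose that $\Delta(s_i)<\infty$. For $z\in\R$, put
\[
\alpha(z):=\sup_x\,[h(s_i,x)-\Psi_0(x-z)],\qquad\alpha'(z):=\inf_y\,[v(s_i,y)+\Psi_0(z-y)].
\]
By Lemma \ref{lem-char} (iii) with $w=0$, both numbers are finite and $\alpha(z)-\alpha'(z)\le\Delta(s_i)$.

Let $t\in[s_i,s_{i+1}]$ and $w:=A_t-A_{s_i}$. We apply Proposition \ref{prop-partial} (i) to $h$. To $v$ we apply the classical comparison principle and Lemma \ref{lem-char} (ii). This gives
\[
h(t,x)\le\alpha(z)+\Psi_w(x-z)+7\e m,\qquad v(t,y)\ge\alpha'(z)-\Psi_{-w}(z-y).
\]
Subtracting, we find
\[
h(t,x)-v(t,y)\le\Delta(s_i)+7\e m+\Psi_w(x-z)+\Psi_{-w}(z-y).
\]
Minimizing over $z$ by Lemma \ref{lem-char} (iii), we obtain $\Delta(t)\le\Delta(s_i)+7\e m$. Since $\Omega(0)\le0$, induction and \eqref{steps} yield
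\[
h(t,x)-v(t,x)\le\Delta(t)\le\Big((1+2\kappa^2)\delta+\frac{35T}{c_2}\,\e\Big)N,\qquad t\le TN^2/\tau .
\]
Exchanging the roles of $h$ and $v$, and using Proposition \ref{prop-partial} (ii), gives the same bound for $v-h$. As $\delta$ and $\e$ are arbitrarily small, (i) follows.

(ii) The mean density $u^N(0,1)-u^N(0,0)$ converges in probability to a point of $(0,\kappa)$. So (i) applies after conditioning on the initial state. The pair $(u^N(0,\cdot),W^N)$ converges in law to $(u_0,W)$, and $S$ is continuous by Proposition \ref{prop-ext}. This proves the convergence of $(W^N,u^N)$. The last assertion follows by summation by parts when $\varphi$ is smooth, and then by uniform approximation, since $0\le\eta\le\kappa$.
\end{proof}

\section{Fields with bounded correlation time}\label{sect-sharp}

If $\tau_N$ is bounded, the gas dissipates entropy at a macroscopic rate from the start. The pathwise solution dissipates none before its first shock. This rules out convergence.

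\begin{thm}\label{thm-sharp}
Let Assumptions \ref{assum-rates} and \ref{assum-center} hold. Let $\rho_0:\R\to(0,\kappa)$ be smooth, $1$-periodic, and not constant, and put $u_0(x):=\int_0^x\rho_0$. Let $h(0,0)=0$, let $\si_0$ be fixed, and let the $\eta_0(x)$ be independent with laws $\pi_{\rho_0(x/N)}$. Then $u^N$ does not converge in law to $S(u_0,W)$ along any subsequence on which $\tau_N$ is bounded.
\end{thm}

\begin{proof}
Suppose that it does, and take all limits along that subsequence. Let $\rho:=\pa_xS(u_0,W)$. Put $\Gamma(\lambda):=\log\sum_n\pi(n)e^{\lambda n}$, and let $\Upsilon$ be its Legendre transform. The function $\Upsilon$ is continuous and nonnegative on $[0,\kappa]$.

Let $f_t$ be the density of the law of $(\si,\eta)$ at time $tN^2/\tau$ with respect to $\mu\otimes\pi^{\otimes N}$. We use this reference measure in $\la\cdot\ra$ and $\cE$, and set $H_N(t):=\la f_t\log f_t\ra$. Then $H_N(0)/N\to\int_0^1\Upsilon(\rho_0)\,dx$.

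{\it Step 1.} The entropy production inequality, which follows from $x\log(y/x)\le2\sqrt x(\sqrt y-\sqrt x)$ (see \cite[Appendix 1]{KL}), and \eqref{Dir} give
\[
H_N(0)-H_N(t)\ge\frac{2N^2}\tau\int_0^t\cD(\sqrt{f_s})\,ds\ge\frac{cN^2}\tau\int_0^t\cE(\sqrt{f_s})\,ds .
\]
Let
\[
F_N(s):=\sum_{x=1}^N\rho_0'(x/N)\,\big\la(\eta(x+1)-\eta(x))f_s\big\ra .
\]
The difference $\eta(x+1)-\eta(x)$ has zero conditional mean given the sum. As in \eqref{Zest}, we get $F_N(s)^2\le CN\cE(\sqrt{f_s})$. By summation by parts and the assumed convergence,
\[
F_N(s)\to F(s):=-\E\int_0^1\rho_0''(x)\rho(s,x)\,dx .
\]
The function $F$ is continuous, and $F(0)=\int_0^1|\rho_0'|^2dx>0$. Since $\tau$ is bounded, Fatou's lemma provides $c_3>0$ such that, for all small $t$,
\begin{equation}\label{upper}
\limsup_N\frac{H_N(t)}N\le\int_0^1\Upsilon(\rho_0)\,dx-c_3t .
\end{equation}

{\it Step 2.} Let $(\varphi_i)$ be a dense sequence of continuous $1$-periodic functions, and put
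\[
\Xi_n(\eta):=\max_{i\le n}\sum_{x=1}^N\big[\varphi_i(x/N)\eta(x)-\Gamma(\varphi_i(x/N))\big].
\]
Since $\la e^{\Xi_n}\ra\le n$, the entropy inequality gives $H_N(t)\ge\la\Xi_nf_t\ra-\log n$. Divide by $N$, let $N\to\infty$, and then let $n\to\infty$. By monotone convergence,
\begin{equation}\label{lower}
\liminf_N\frac{H_N(t)}N\ge\E\int_0^1\Upsilon(\rho(t,x))\,dx .
\end{equation}

{\it Step 3.} Choose $r_0>0$ with $r_0\|j''\|_\infty\|\rho_0'\|_\infty\le1/2$. If $\sup_{s\le t}|W_s|<r_0$, the characteristics do not cross, and
\[
\rho\big(t,\,x+j'(\rho_0(x))\cdot W_t\big)=\rho_0(x).
\]
This is classical for piecewise linear paths, and it extends to $W$ by Proposition \ref{prop-ext}. On this event, a change of variables and periodicity give
\[
\int_0^1\Upsilon(\rho(t,x))\,dx=\int_0^1\Upsilon(\rho_0)\big(1+\rho_0'\,j''(\rho_0)\cdot W_t\big)dx=\int_0^1\Upsilon(\rho_0)\,dx .
\]
The complementary event has probability $o(t)$ as $t\to0$. So the right side of \eqref{lower} is at least $\int_0^1\Upsilon(\rho_0)\,dx-o(t)$. This contradicts \eqref{upper} for small $t$.
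\end{proof}

\section{Concluding remarks}\label{sect-end}

Our results distinguish three ranges of the correlation time.

\medskip
\noindent{\bf A.} If $\tau_N\le N$ is of order $N$, Theorem \ref{thm-main} (i) gives the familiar Euler limit, driven by a random piecewise linear path.

\medskip
\noindent{\bf B.} If $1\ll\tau_N\ll N$, the limit is the pathwise solution of \eqref{HJ} and \eqref{CL}. Its law is the same throughout this range.

\medskip
\noindent{\bf C.} If $\tau_N$ is bounded, the pathwise solution is not the limit.

\medskip
We have not identified the limit in case C. For fixed $\tau$ we expect \eqref{CL} with an additional nonlinear diffusion, whose coefficient is given by a Green--Kubo formula. Higher dimensions also remain open, because Lemma \ref{lem-order} requires a height function. For the same reason our argument is restricted to nearest neighbor jumps.

\section{Appendix: Proofs of the results in Section \ref{sect-pre}}

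\begin{proof}[Proof of Proposition \ref{prop-ext}]
We use the doubling argument of \cite{LS1,LS2}. Let $(u_{0,n},w^n)\to(u_0,w)$ in $\cU\times C_0$, with $w^n$ piecewise linear. It suffices to show that $S(u_{0,n},w^n)$ is a Cauchy sequence. Indeed, interlacing two sequences then shows that the limit depends only on $(u_0,w)$, and a diagonal argument gives continuity.

Write $u_{0,n}\in\cU_{\bar\rho_n}$. Fix $\delta$ so small that $\bar\rho_n\in I$ for large $n$. For two indices $n$ and $n'$, put $e:=\bar\rho_n-\bar\rho_{n'}$ and
\[
v:=S(u_{0,n},w^n),\qquad\tilde v(t,y):=S(u_{0,n'},w^{n'})(t,y)+ey .
\]
Then $v(0,\cdot)-\tilde v(0,\cdot)$ is periodic, and tends to zero uniformly as $n,n'\to\infty$. The function $v(t,x)-\tilde v(t,y)$ is a viscosity subsolution of
\begin{equation}\label{doubled}
\pa_tZ+j(\pa_xZ)\cdot\dot w^n-j(-\pa_yZ-e)\cdot\dot w^{n'}=0 .
\end{equation}
Let $\omega_t(p):=j(p)\cdot w^n_t-j(p-e)\cdot w^{n'}_t$. For large $n$ and $n'$, we have $|\omega_t|+|\omega_t''|\le\delta$ on $I$ for all $t\le T$. Then $(2\delta p^2+\omega_t)^*(x-y)$ is Lipschitz. It is a classical solution of \eqref{doubled} on each interval where both paths are affine, and it is at most $\delta$ when $x=y$. The comparison principle and \eqref{initial} give
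\[
v(t,x)-\tilde v(t,x)\le\|v(0,\cdot)-\tilde v(0,\cdot)\|_\infty+(2+2\kappa^2)\delta .
\]
We may exchange $n$ and $n'$. Since $e\to0$ and $\delta$ is arbitrarily small, the sequence is Cauchy on $[0,T]\times[0,1]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-char}]
The functions $\lambda p^2\pm j(p)\cdot w$ have second derivative at least $\lambda$.

(i) The point $p$ maximizes $q\mapsto qx_0-\lambda q^2$ on $I$. The concave function $q\mapsto q\xi-\lambda q^2-j(q)\cdot w$ has the same derivative at $p$, so it is also maximal at $p$. Hence $P(x)=px-\lambda p^2-j(p)\cdot w$ is the tangent line of $\Psi_w$ at $\xi$. The two inequalities follow because $\Psi_w$ is convex and $\Psi_w'$ is $1/\lambda$-Lipschitz. Finally, $x_0\mapsto\xi-x_0$ is bounded and $1/2$-Lipschitz.

(ii) The maximizer in \eqref{Psi} is unique and continuous in $(x,w)$. Therefore $\Psi_w(x)$ is jointly $C^1$, and $\nabla_w\Psi_w(x)=-j(\Psi_w'(x))$. Both claims follow from the chain rule.

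(iii) Using the same $p$ in the two maxima shows that the sum is at least $\Omega(x-y)$. Conversely, let $p$ be the maximizer for $\Omega(x-y)$. Choose $z$ so that
\[
x-z=\frac{x-y}2+j'(p)\cdot w,\qquad z-y=\frac{x-y}2-j'(p)\cdot w .
\]
The concave functions defining $\Psi_w(x-z)$ and $\Psi_{-w}(z-y)$ both have derivative $\frac12(x-y)-2\lambda p$ at $p$. This is half the derivative of the function defining $\Omega(x-y)$. So both are maximal at $p$, and their maxima add up to $\Omega(x-y)$.
\end{proof}

\end{document}
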